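\documentclass[11pt,a4paper]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{\indent Claim}[section]
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{\bf Chords of longest cycles in $4$-connected $4$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1976, Thomassen conjectured that a longest cycle of a $3$-connected graph is never induced. He settled the cubic case in 1997, and in 2018 he showed that \emph{some} longest cycle has a chord if the minimum degree is at least four. In this paper, we prove that \emph{every} longest cycle in a $4$-connected $4$-regular graph has at least two chords. This carries the theorem of Thomassen, and its strengthening by Li and Liu, from degree three to degree four. The proof combines a parity theorem for cycles with a homological result on transversals that are independent both in a graph and in a vector space.
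\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. For a set $S$ of vertices of a graph $G$, we write $G[S]$ for the subgraph induced by $S$, and $N_G[S]$ for the set consisting of $S$ and all its neighbors. The set $S$ is \emph{stable} if $G[S]$ has no edges. A component is \emph{nontrivial} if it has at least two vertices. The length of a cycle $C$ is denoted by $|C|$. Once an orientation of $C$ is fixed, $x^-$ and $x^+$ denote the predecessor and the successor of a vertex $x$ of $C$. A \emph{chord} of $C$ is an edge outside $E(C)$ with both ends on $C$.

The following conjecture has been open since 1976.

\begin{conjecture}[Thomassen \cite{AG}]\label{conj}
If $G$ is a $3$-connected graph, then each longest cycle of $G$ has a chord.
\end{conjecture}

It is known for $K_{3,3}$-minor-free graphs \cite{Birmele}; see \cite{KNZ,LZ,WBK,Zhang} for other special cases. For cubic graphs it was proved by Thomassen \cite{T97}, who combined the lollipop method of Thomason \cite{Thomason} with the cycle plus triangles theorem of Fleischner and Stiebitz \cite{FS}. While studying a conjecture of Zhan \cite{Zhan}, Li and Liu found a second chord.

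\begin{theorem}[Li--Liu \cite{LL}]\label{cubic}
If $G$ is a $3$-connected cubic graph, then each longest cycle of $G$ has at least two chords.
\end{theorem}

These proofs rely on the fact that each vertex of an induced cycle in a cubic graph has exactly one neighbor off the cycle. For larger degrees, Thomassen obtained a weaker conclusion.

\begin{theorem}[Thomassen \cite{T18}]\label{some}
If $G$ is a $3$-connected graph of minimum degree at least four, then some longest cycle of $G$ has a chord.
\end{theorem}

The parity argument behind Theorem~\ref{some} turns an induced cycle into another cycle that is at least as long, but it allows the two lengths to be equal. The counterexamples of Du and Zhan \cite{DZ} to Zhan's conjecture on paths show that, under weaker hypotheses, a strict increase can be impossible. We show how to exclude equality in degree four. Our main result is the following.

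\begin{theorem}\label{main}
Every longest cycle in a $4$-connected $4$-regular graph has at least two chords.
\end{theorem}

To our knowledge, the existence of even one chord was not known for these graphs. Conjecture~\ref{conj} itself remains open, and our proof does not cover $4$-regular graphs of connectivity three. Theorem~\ref{main} has the following consequence.

\begin{corollary}\label{cor}
Let $G$ be a connected vertex-transitive graph of degree three or four, or the graph of a simple $4$-polytope. Then every longest cycle of $G$ has at least two chords.
\end{corollary}

\begin{proof}[\bf Proof of Corollary~\ref{cor}, assuming Theorem~\ref{main}]
A connected vertex-transitive graph of degree $d$ has connectivity at least $2(d+1)/3$ (see \cite[Section 3.4]{GR}), so it is $d$-connected when $d\in\{3,4\}$. The graph of a simple $4$-polytope is $4$-regular, and it is $4$-connected by Balinski's theorem \cite{Balinski}. Now apply Theorems~\ref{cubic} and~\ref{main}.
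\end{proof}

Section~\ref{prelim} collects the tools that we need and proves a lemma on transversals. Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{Preliminaries}\label{prelim}

Our source of new cycles is the following extension of Thomason's theorem.

\begin{theorem}[Cameron--Thomassen \cite{CT}]\label{parity}
Let $H$ be a graph with a vertex of odd degree, and let $e\in E(H)$. Then the number of cycles of $H$ that contain $e$ and all vertices of odd degree is even.
\end{theorem}

In place of the cycle plus triangles theorem we use topological tools. Homology is taken with rational coefficients, and every simplicial complex contains the empty face. For a complex $\Delta$, let $\eta(\Delta)$ be the least integer $j\ge0$ with $\widetilde H_{j-1}(\Delta)\ne0$, or $\infty$ if there is none. The next result is the homological form of the topological Hall theorem of Aharoni and Haxell \cite{AH}.

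\begin{theorem}[Meshulam \cite{M01,M03}]\label{hall}
Let $\Delta$ be a complex on a ground set $V$, and let $V_1,\ldots,V_k$ be disjoint subsets of $V$. Suppose that for every $J\subseteq\{1,\ldots,k\}$, the subcomplex induced by $\bigcup_{i\in J}V_i$ satisfies $\eta\ge|J|$. Then $\Delta$ has a face consisting of exactly one element of each $V_i$.
\end{theorem}

Let $I(F)$ denote the complex of stable sets of a graph $F$. It is the join of the corresponding complexes of the components of $F$, so $\eta(I(F))$ is additive over components. The homotopy types for paths and cycles are known, and they give the following bounds.

\begin{theorem}[Kozlov \cite{Kozlov}]\label{paths}
If $F$ is a path of order $m$, then $\eta(I(F))\ge\lceil m/3\rceil$. If $F$ is a cycle of order $m\geq 4$, then $\eta(I(F))\ge(m-1)/3$.
\end{theorem}

Suppose that a vector is assigned to each vertex of $F$. For $M\subseteq V(F)$, let $\rk(M)$ be the rank of the family of vectors indexed by $M$. A \emph{circuit} is a minimal linearly dependent set of vertices. We call $M$ \emph{cyclic} if it is a union of circuits; the empty set is cyclic. Intersections of a matroid with a complex were studied by Aharoni and Berger \cite{AB}. The point of the next lemma is that the rank has to be tested only on stable cyclic sets. The weight $w(U)$ of a set $U$ is the sum of the weights of its elements.

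\begin{lemma}\label{transversal}
Let each vertex of a graph $F$ be assigned a vector and a nonnegative weight, and let $0\le\varepsilon<1$. Suppose that
\begin{itemize}
\item[$(1)$] $\eta(I(F[U]))\ge w(U)$ for every $U\subseteq V(F)$, and
\item[$(2)$] $\rk(M)\ge w(N_F[M])-\varepsilon$ for every stable cyclic set $M$.
\end{itemize}
If $V_1,\ldots,V_k$ are disjoint subsets of $V(F)$, each of weight at least $1$, then some stable and linearly independent set consists of exactly one vertex of each $V_i$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{transversal}]
Define the \emph{core} of a set to be the union of the circuits contained in it. Fix $U\subseteq V(F)$. For a stable cyclic set $M\subseteq U$, let $\Delta_M$ be the complex of those stable sets $Y\subseteq U\setminus N_F[M]$ for which the core of $M\cup Y$ is $M$. We show by downward induction on $|M|$ that
\begin{equation}\label{eta}
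\eta(\Delta_M)\ge w(U)-\rk(M)-\varepsilon .
\end{equation}
Denote the right side by $\beta$, and put $\Sigma=I(F[U\setminus N_F[M]])$. By $(1)$ and $(2)$, we have $\eta(\Sigma)\ge\beta$.

List the stable cyclic subsets of $U$ containing $M$ as $M=M_0,M_1,\ldots,M_s$, in order of nondecreasing size. Let $\Sigma_i$ consist of the faces $Y$ of $\Sigma$ such that the core of $M\cup Y$ is one of $M_0,\ldots,M_i$. Since the core is monotone under inclusion, $\Delta_M=\Sigma_0\subseteq\cdots\subseteq\Sigma_s=\Sigma$ is a chain of subcomplexes.

Let $i\ge1$ and $d=|M_i\setminus M|$. The faces in $\Sigma_i\setminus\Sigma_{i-1}$ are precisely the sets $(M_i\setminus M)\cup Y$ with $Y\in\Delta_{M_i}$. Hence
\[
H_j(\Sigma_i,\Sigma_{i-1})\cong\widetilde H_{j-d}(\Delta_{M_i}).
\]
Some circuit in $M_i$ meets $M_i\setminus M$, so $\rk(M_i)\le\rk(M)+d-1$. By induction, $\eta(\Delta_{M_i})\ge\beta-d+1$, and the displayed group vanishes for $j<\beta$. Consequently $H_j(\Sigma,\Delta_M)=0$ for $j<\beta$. The exact sequence
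\[
H_j(\Sigma,\Delta_M)\longrightarrow\widetilde H_{j-1}(\Delta_M)\longrightarrow\widetilde H_{j-1}(\Sigma)
\]
now gives \eqref{eta}.

Take $M=\emptyset$ and $U=\bigcup_{i\in J}V_i$. Then $\Delta_\emptyset$ is the complex of stable, linearly independent subsets of $U$, and $\eta(\Delta_\emptyset)\ge|J|-\varepsilon$. Since $\eta$ is an integer or $\infty$, we have $\eta(\Delta_\emptyset)\ge|J|$, and Theorem~\ref{hall} applies. This proves Lemma~\ref{transversal}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Following Thomassen \cite{T18}, we look for a subgraph in which most vertices of a given longest cycle have odd degree, so that a second cycle through all vertices of odd degree cannot be shorter. We arrange that a second cycle of the same length would give a linear dependence among the vertices it misses, and we use Lemma~\ref{transversal} to exclude such dependences.

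Suppose that $G$ is a $4$-connected $4$-regular graph with a longest cycle $C$ that has at most one chord. Then $|C|\ge5$, and $C$ is not a Hamilton cycle. Fix an orientation of $C$. We call the vertices of $G-V(C)$ \emph{outer}. The letter $K$ always denotes a component of $G-V(C)$, and $N(K)$ is its set of neighbors on $C$. No two vertices of $N(K)$ are consecutive on $C$, since $C$ is longest. Thus $N(K)$ is a vertex cut, $|N(K)|\ge4$, and $|C|\ge8$.

For $h\in V(K)$, let $L(h)$ be the set of vertices of $C$ whose only neighbor in $K$ is $h$. A pair of vertices of $N(K)$ is \emph{tight in $K$} if it is contained in $L(h)$ for some $h\in V(K)$. Any other pair of vertices of $N(K)$ is joined by a path that has at least two internal vertices, all in $K$.

An outer vertex $h$ \emph{bypasses} $x\in V(C)$ if $h$ is adjacent to $x^-$ and $x^+$. These two vertices are the \emph{ends} of the bypass. The bypass is \emph{isolated} if $h$ bypasses neither $x^{--}$ nor $x^{++}$.

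\begin{claim}\label{basic}
The following statements hold.
\begin{itemize}
\item[$(1)$] For $x\in V(C)$, if $x^-,x^+\in N(K)$, then $\{x^-,x^+\}$ is tight in $K$.
\item[$(2)$] No bypassed vertex is an end of a bypass.
\item[$(3)$] If $K$ is nontrivial and $h\in V(K)$, then $|N(K)\setminus L(h)|\ge3$.
\item[$(4)$] If $|N(K)|=5$ and $|L(h)|=|L(h')|=2$ for distinct $h,h'\in V(K)$, then $V(K)=\{h,h'\}$, and the fifth vertex of $N(K)$ is adjacent to both $h$ and $h'$.
\end{itemize}
\end{claim}

If $(1)$ fails, we lengthen $C$ by replacing $x$ with a path in $K$. If $h$ bypasses $x$ and $h'$ bypasses $x^+$, then $h\ne h'$, and the path $x^-hx^+xh'x^{++}$ gives a longer cycle. This shows $(2)$. For $(3)$, note that $(N(K)\setminus L(h))\cup\{h\}$ is a vertex cut. For $(4)$, let $v$ be the fifth vertex. If $K$ had a third vertex, then $\{h,h',v\}$ would be a vertex cut. So each of $h,h'$ has three neighbors on $C$, and one of them is $v$. This proves Claim~\ref{basic}.

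In particular, if $K$ is nontrivial and $|N(K)|\le5$, then every bypass by a vertex of $K$ is isolated.

\medskip
\noindent{\bf A coloring of $G-E(C)$.}
We call the following pairs of edges \emph{prescribed}.
\begin{itemize}
\item[(a)] The pair $\{hx^-,hx^+\}$, for every isolated bypass of a vertex $x$ by a vertex $h$.
\item[(b)] For every nontrivial $K$ with $|N(K)|=5$ that has a tight pair but no isolated bypass, we choose one $h\in V(K)$ with $|L(h)|=2$ and take the two edges from $h$ to $L(h)$.
\end{itemize}
Prescribed pairs are pairwise disjoint, and there is at most one at each vertex of a nontrivial $K$.

In $G-E(C)$, the vertices of $C$ have degree $2$ and the outer vertices have degree $4$. Decompose its edge set into as few closed trails as possible, subject to the two edges of each prescribed pair being consecutive on a trail. If an outer vertex has no prescribed pair, then its four edges lie on one trail, as otherwise two trails could be spliced there. If it has exactly one, then its other two edges are consecutive. Hence, for every nontrivial $K$, all edges that have an end in $K$ and belong to no prescribed pair lie on a single trail $T_K$. This trail visits every vertex of $K$.

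We color the edges of each trail alternately red and blue, except that a trail of odd length has one \emph{break}, at which two consecutive edges are blue. The choices are made as follows.
\begin{itemize}
\item If $C$ has a chord, we make it blue. If its trail has odd length, we do so by placing the break at an end of the chord, and we call this end $u$. In all other cases $u$ is undefined.
\item Among the other odd trails, we form a maximal collection of disjoint couples such that the two trails of each couple share a vertex. We place both breaks at such a vertex, which is necessarily outer.
\item The remaining odd trails are pairwise vertex-disjoint. Each of them contains an edge joining two outer vertices, and hence equals $T_K$ for some nontrivial $K$. We choose one such $K$ for each trail and call it \emph{special}. If some vertex of $K$ has an isolated bypass, we call $K$ \emph{bypassing}, let $h_K$ be such a vertex, and let $x_K$ be the vertex that it bypasses. Otherwise $h_K$ is any vertex of $K$. We place the break of $T_K$ at $h_K$, at a pair of edges that is not prescribed.
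\end{itemize}
The coloring has the following properties.
\begin{itemize}
\item[(P1)] Every vertex of $C$ other than $u$ is incident with exactly one red edge, and $u$ is incident with none. The other end of this edge is an outer vertex, which we call the \emph{owner} of the vertex.
\item[(P2)] Each $h_K$ is incident with exactly one red edge. Every other outer vertex is incident with zero or two red edges.
\item[(P3)] Every prescribed pair contains at most one red edge. A prescribed pair at a vertex of a special component contains exactly one.
\end{itemize}
A \emph{cell} is a nonempty set consisting of all vertices with a given owner. It has one or two elements. A cell of the form $\{x^-,x^+\}$ is \emph{short}, and $x$ is its \emph{middle}. By (P3), the bypass of $x$ by the owner $t$ of a short cell is not isolated. So, in one of the two directions, $C$ has a subpath
\begin{equation}\label{guard}
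p\,y\,q\,x\,q'\qquad\text{with } tp,\,tq,\,tq'\in E(G),
\end{equation}
where $\{q,q'\}$ is the cell. We fix one such subpath and call $y$ the \emph{guard} of the cell.

\begin{claim}\label{swap}
We may recolor some edges, preserving (P1)--(P3), so that the guard of each short cell is bypassed only by the owner of that cell.
\end{claim}

Suppose that $y$ in \eqref{guard} is bypassed by $t'\ne t$. Then $t'$ owns $p$. Interchange the colors on the cycle $ptqt'p$. This preserves (P1) and (P2). It preserves (P3), because the only prescribed pair that can meet the edge set of this cycle is $\{t'p,t'q\}$. The new cell of $t$ is $\{p,q'\}$, and the new cell of $t'$ contains $q$ but neither $p$ nor $q'$. Neither is short, so the number of short cells decreases. Repeating this step proves Claim~\ref{swap}.

\medskip
We make one further change. Suppose that $x_K=x_{K'}$ for two bypassing special components $K$ and $K'$. No third vertex bypasses $x_K$, and each of $h_K,h_{K'}$ owns one of $x_K^-,x_K^+$. We recolor two edges so that $h_K$ owns both. Then $h_{K'}$ has no red edge, and we no longer regard $K'$ as special. The component $K$ stays special, and we call it \emph{doubled}. Now $h_K$ has two red edges, and it owns a short cell to which we assign no guard. Apart from these changes at $h_K$ and $h_{K'}$, (P1)--(P3) remain valid. After doing this wherever possible, the vertices $x_K$ are distinct.

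\medskip
\noindent{\bf Choosing the vertices that may be missed.}

\begin{claim}\label{candidates}
For each special $K$ there is a set $Q_K\subseteq N(K)$ of vertices whose owners lie on $T_K$, with the following properties. If $K$ is bypassing, then $|Q_K|=2$ and $x_K^-,x_K^+\notin Q_K$; otherwise $|Q_K|=4$. Moreover, one of the following holds.
\begin{itemize}
\item[(i)] The vertices of $Q_K$ lie in distinct cells.
\item[(ii)] No vertex of $K$ bypasses a vertex, and no cell that is owned in $K$ or contained in $Q_K$ is a tight pair in $K$.
\item[(iii)] $K$ is bypassing, $V(K)=\{h_K,h'\}$, the set $Q_K$ is the cell of $h'$, and one of its vertices is adjacent to $h_K$.
\end{itemize}
\end{claim}

If a vertex of $N(K)$ is joined to $K$ by an edge that belongs to no prescribed pair, then it lies on $T_K$, and so does its owner.

Suppose first that $K$ is not bypassing. By (P2), an odd number of vertices are owned in $K$. If $|N(K)|\ge6$, then there is no prescribed pair at $K$. Some vertex of $N(K)$ forms a cell by itself, and the others meet at least three further cells. So we can satisfy (i).

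Let $|N(K)|\le5$. If $K$ has no tight pair, then any four vertices of $N(K)$ satisfy (ii). Otherwise $|N(K)|=5$ by Claim~\ref{basic}(3), and there is exactly one prescribed pair at $K$, say $\{hc,hd\}$ with $hc$ red. Put $Q_K=N(K)\setminus\{d\}$. The pair $\{c,d\}$ is not a cell. If $\{a,b\}$ is another tight pair, then the fifth vertex of $N(K)$ is owned in $K$ by Claim~\ref{basic}(4). By parity, exactly one of $a,b$ is owned in $K$, so $\{a,b\}$ is not a cell either. Thus (ii) holds.

Now suppose that $K$ is bypassing. Let $A=N(K)\setminus\{x_K^-,x_K^+\}$, and let $A_0$ be the set of vertices of $A$ that have an owner on $T_K$. By Claim~\ref{basic}(1) and (3), $|A|\ge3$. If $A_0$ meets two cells, we can satisfy (i), so assume that it does not. Each vertex of $A\setminus A_0$ is an end of an isolated bypass by some $h'\in V(K)\setminus\{h_K\}$. By (P3), the other end is owned by $h'$, and it lies in $A_0$. Distinct vertices of $A\setminus A_0$ give distinct vertices $h'$, so $|A\setminus A_0|\le1$. As $|A_0|\le2$, it follows that $|N(K)|=5$ and that $A_0$ is the cell of $h'$. Claim~\ref{basic}(4) now gives (iii) with $Q_K=A_0$. This proves Claim~\ref{candidates}.

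\medskip
Fix the sets $Q_K$, and give each special $K$ one \emph{type}, (i), (ii) or (iii), that it satisfies. The vertices of the sets $Q_K$ are called \emph{candidates}. Since the trails of the special components are vertex-disjoint, no cell meets two of these sets. A cell consisting of two candidates is \emph{exceptional}. It lies in $Q_K$ for some $K$ of type (ii) or (iii) and is not tight in $K$, so it is not short by Claim~\ref{basic}(1). A cell of size two that is neither short nor exceptional is \emph{ordinary}. Thus every short or ordinary cell contains at most one candidate.

We define a graph $F$. Its vertices are the candidates, with weight $1/4$, and a new vertex $z_K$ of weight $1/2$ for each bypassing special $K$. Two candidates are adjacent if they are consecutive on $C$, and $z_K$ is adjacent to $x_K$ if $x_K$ is a candidate. Put $V_K=Q_K\cup\{z_K\}$ if $K$ is bypassing, and $V_K=Q_K$ otherwise. The sets $V_K$ are disjoint and have weight $1$.

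Next we assign real vectors to the vertices of $F$. For each ordinary cell $\{v,v'\}$, take a new basis vector $e_v$ and put $e_{v'}=-e_v$.
\begin{itemize}
\item A candidate $x$ is a \emph{link} if $x^-$ and $x^+$ both lie in ordinary cells. These cells are distinct, since they are not short. We assign $e_{x^-}+e_{x^+}$ to $x$.
\item If the middle and the guard of a short cell are both candidates, we assign the same new basis vector to both, and call them \emph{partners}.
\item Every other vertex of $F$ receives a new basis vector of its own.
\end{itemize}
This is well defined. Indeed, a middle or a guard is next to a short cell and so is not a link; a guard is not the middle of a cell; and by Claim~\ref{swap} no vertex guards two cells. Furthermore, $x_K$ is not a link, because it is next to the cell of $h_K$, which is not ordinary. It is neither a guard nor the middle of a guarded cell, because its bypass by $h_K$ is isolated and $h_K$ owns one of its neighbors.

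\begin{claim}\label{select}
There is a stable, linearly independent set $S\subseteq V(F)$ consisting of exactly one vertex of each $V_K$.
\end{claim}

We check the conditions of Lemma~\ref{transversal} with $\varepsilon=1/4$. A neighbor of $x_K$ owned by $h_K$ is not a candidate, so $F$ has maximum degree at most two. Consider a component of order $m$ of an induced subgraph of $F$. If it is a path, then only its ends can have weight $1/2$, and two vertices of that weight are at distance at least three. So its weight is at most $1$ when $m\le3$, and at most $(m+2)/4\le\lceil m/3\rceil$ when $m\ge4$. If it is a cycle, then $m=|C|$, and its weight is $m/4\le(m-1)/3$. Condition $(1)$ follows from Theorem~\ref{paths}.

Let $M$ be a stable cyclic set. It consists of links and of pairs of partners, so $N_F[M]$ contains no vertex $z_K$. Regard each link in $M$ as an edge joining its two ordinary cells. Divide $M$ into \emph{blocks}, namely the pairs of partners and the edge sets of the nontrivial components of this multigraph. The rank of $M$ is the sum of the ranks of its blocks.

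If a block $B$ is a pair of partners, then $N_F[B]$ lies on the path \eqref{guard}. At most one of $q,q'$ is a candidate, so $w(N_F[B])\le1=\rk(B)$.

Let $B$ consist of $m$ links on $n\ge2$ cells. The edges of a spanning tree are linearly independent, and so
\[
\rk(B)\ge n-1,\qquad m\le2n,\qquad w(N_F[B])\le\frac{m+n}{4}.
\]
Hence $w(N_F[B])\le\rk(B)$ if $n\ge4$, if $\rk(B)=n$, or if $n=3$ and $m\le5$. Suppose that $n=2$ and $\rk(B)=1$. We can name the cells $\{a,a'\}$ and $\{b,b'\}$ so that the neighbors on $C$ of each link in $B$ are either $a,b$ or $a',b'$. Since $|C|>4$, we have $m\le2$, and again $w(N_F[B])\le\rk(B)$. Finally, suppose that $n=3$ and $m=6$. Then $C$ consists of the six links and the three cells, so $M=B$ and $w(N_F[M])\le9/4\le\rk(M)+1/4$. Thus condition $(2)$ holds. This proves Claim~\ref{select}.

\medskip
Let $X$ initially be the set of candidates in $S$. As long as some doubled $K$ has $x_K\notin X$ and $X\cap Q_K\ne\emptyset$, delete the vertex of $Q_K$ from $X$. The final set $X$ is linearly independent, and no two of its vertices are consecutive on $C$. Moreover:
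\begin{itemize}
\item if $K$ is special and $X\cap Q_K=\emptyset$, then $K$ is bypassing and $x_K\notin X$;
\item if $K$ is doubled and $X\cap Q_K\ne\emptyset$, then $x_K\in X$.
\end{itemize}

\medskip
\noindent{\bf A second cycle.}
Start with the spanning subgraph of $G$ formed by $C$ and the red edges. For each special $K$ of type (ii), identify the vertices of $K$ to a single vertex, again denoted by $h_K$, and discard the edges inside $K$. This vertex has odd degree. We obtain a graph $H$ in three steps. To \emph{switch} an edge means to delete it if it is present and to add it otherwise.

\begin{itemize}
\item[(S1)] For each special $K$ with $X\cap Q_K=\{b\}$, choose a path from $h_K$ to $b$ whose internal vertices lie in $K$ (a single edge for type (ii)), and switch its edges. There is one exception: if the last outer vertex of the path owns a guarded cell with middle in $X$, we do not switch the last edge.
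\end{itemize}

The owner of a guarded cell has at least three neighbors on $C$ and is not $h_K$. So it can occur on such a path only as the last outer vertex, and then $b$ is an end of a bypass. By Claim~\ref{basic}(2), every bypassed vertex of $X$ now has even degree. Call the owner of a short cell \emph{forced} if it now has odd degree. The middle of its cell then lies in $X$, and both edges to its cell are still present. For doubled $K$, the vertex $h_K$ is forced if and only if $x_K\in X$.

\begin{itemize}
\item[(S2)] For each special $K$ that is not doubled and has $X\cap Q_K=\emptyset$, delete the only edge $h_Kq$ at $h_K$. Here $q$ is a neighbor of $x_K$ on $C$. We call the one-vertex path $q$ a \emph{spare path}, with \emph{anchor} $x_K$.
\item[(S3)] For each guarded cell $\{q,q'\}$ whose middle $x$ lies in $X$ and whose owner $t$ is not forced, delete $xq$ and $xq'$. Here $t$ has degree two. We call $qtq'$ a \emph{spare path}, and the guard of the cell is its \emph{anchor}.
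\end{itemize}

Let $C^*$ be the cycle obtained from $C$ by replacing $x$ with $t$ in each instance of (S3). Then $|C^*|=|C|$, and $C^*$ is an induced cycle of $H$. The vertices of odd degree outside $C^*$ are exactly the forced vertices. The spare paths are disjoint subpaths of $C^*-X$, and all their vertices have degree two in $H$.

Call a vertex of $C^*$ \emph{firm} if it lies neither in $X$ nor on a spare path. The vertex $u$, if defined, is firm and has degree two. Every other firm vertex has degree three, and its third edge goes to its owner. Anchors are not in $X$; for a guard this follows from the linear independence of $X$. By Claim~\ref{basic}(2), all anchors are therefore firm. Distinct spare paths have distinct anchors. If there is at most one spare path, then some five consecutive vertices of $C^*$ avoid it, and at least two of them are firm. So in every case there are at least two firm vertices, and $H$ has a vertex of odd degree.

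Let $D_0$ be obtained from $C^*$ by substituting each forced vertex for the middle of its cell. These middles have even degree, so $D_0$ contains all vertices of odd degree in $H$. Apply Theorem~\ref{parity} to an edge of $D_0$, chosen incident with $u$ if $u$ is defined. We obtain a cycle $D\ne D_0$ of $H$ that contains all firm vertices and all forced vertices.

An \emph{ear} is a subpath of $D$ that has both ends on $C^*$ but no edge or internal vertex on $C^*$. A \emph{gap} is defined in the same way with the roles of $D$ and $C^*$ interchanged. Both are required to have at least one edge. Each common vertex of the two cycles is an end of equally many ears and gaps. So the number $m$ of ears equals the number of gaps, and
\begin{equation}\label{length}
|D|-|C|=(\text{number of internal vertices of ears})-(\text{number of internal vertices of gaps}).
\end{equation}
Every ear has an internal vertex. Each spare path lies either entirely on $D$ or entirely off $D$. In the latter case it is at one end of the interior of a gap, since its anchor is on $D$. The remaining internal vertices of a gap are consecutive vertices of $X$, so each gap has at most one of them.

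Note also that a passage of $D$ through an identified component $K$ can be replaced by a path of $G$ through $K$, without decreasing the length.

\begin{claim}\label{spare}
The cycle $D$ contains every spare path.
\end{claim}

Suppose that $D$ misses exactly the spare paths $P_1,\ldots,P_s$, where $s\ge1$, and put $r=\sum_i|V(P_i)|$. Let $j$ be the number of middles $x$ from (S3) that lie on $D$. All neighbors of such a middle in $H$ are outer vertices not on $C^*$. So an ear containing $i$ of these middles has at least $2i+1$ internal vertices. By \eqref{length},
\[
|D|\ge|C|+(m+2j)-(m+r)=|C|+2j-r.
\]
Let $y$ be the anchor of $P_i$, and let $p$ be its neighbor on $C^*$ outside $P_i$. Since $y$ has degree at most three in $H$, the edge $yp$ lies on $D$. These edges are distinct for distinct $i$, because $p$ is an end of a bypass and hence is not an anchor. If $P_i$ arises from (S2), replace $yp$ by $yqh_Kp$. If it arises from (S3), replace $yp$ by $yqxq'tp$ when $x\notin V(D)$, and by $yqtp$ otherwise.

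These replacements use disjoint sets of new vertices, none in a component of type (ii). Together they add at least $r+s-2j$ vertices. So $G$ has a cycle of length at least $|C|+s$, a contradiction. This proves Claim~\ref{spare}.

\medskip
Since $C$ is longest, \eqref{length} now shows that $|D|=|C|$ and that every ear and every gap has exactly one internal vertex. Let $M\subseteq X$ be the set of internal vertices of the gaps. An end of an ear is next to a vertex of $M$ on $C^*$, so it is not in $X$. It has degree at least three, so it is firm. Consequently it is an end of exactly one ear and exactly one gap, and the ear passes through its owner.

No ear passes through an identified component $K$. Otherwise, by Claim~\ref{candidates}(ii), its ends would not be tight in $K$, and we could lengthen $D$ through $K$. Hence $D$ is a longest cycle of $G$, and the ends of each ear form a cell.

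Suppose that this cell is short. Its middle lies on $C^*$, because its vertices are firm. If the middle were not in $M$, then both of its edges on $C^*$ would lie on $D$, and $D$ would be a $4$-cycle. So the middle lies in $M\subseteq X$. As (S3) was not applied to this cell, its owner is forced.

Suppose that the cell is exceptional and lies in $Q_K$. If $K$ has type (ii), then $D$ avoids $K$, and we can replace the ear by a longer path through $K$. If $K$ has type (iii), then the cell is $Q_K$, so $X\cap Q_K=\emptyset$ and $x_K\notin X$. The cell of $h_K$ is a single vertex or is short with middle $x_K$, and thus $h_K\notin V(D)$ by the preceding paragraph. We can then insert $h_K$ into the ear. Both cases are impossible.

Thus each ear either passes through a forced vertex, in which case the middle of its cell is in $M$, or has an ordinary cell as its set of ends. Let $M'$ be obtained from $M$ by deleting the middles of the cells of the forced vertices. The vertices $x^-,x^+$ with $x\in M'$ are distinct, and they are precisely the ends of the ears of the second kind. So they form a union of ordinary cells. Therefore every vertex of $M'$ is a link, and
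\[
\sum_{x\in M'}\bigl(e_{x^-}+e_{x^+}\bigr)=0 .
\]
Since $X$ is linearly independent, $M'=\emptyset$. As $D$ contains every forced vertex, it follows that $D=D_0$, a contradiction. This completes the proof of Theorem~\ref{main}.\hfill$\Box$

\end{document}
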